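\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{ex}{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\bS}{\mathbf S}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Zastava spaces of Cartan data: equations and flatness}
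\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a local projective space to every symmetrizable Cartan matrix. For a simple group of any type it is the projective zastava space, which removes the simply laced hypothesis from the reconstruction theorem of Mirkovi\'c, Yang and Zhao. In every characteristic its homogeneous coordinate ring is normal and Cohen--Macaulay, and is defined by a quadratic Gr\"obner basis. Outside characteristic $2$ we also find all even forms whose zastava spaces are flat. Up to signs they are sums of quiver forms and, in characteristic zero only, copies of the rank one form $(4)$.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The loop Grassmannian of a simple group $G$ is assembled from fibers of the projective zastava spaces $Z^\al(G)$. Mirkovi\'c, Yang and Zhao \cite{MYZ} attach to any even form $\ka$ on $\Z[I]$ a space $Z^\al(\ka)$, obtained by letting copies of $\PP^1$ collide. They prove that it is $Z^\al(G)$ when $G$ is simply laced with Cartan matrix $\ka$. Since $Z^\al(\ka)$ is defined as a closure, its equations and its special fibers are not visible. Here we extend the construction to all simple groups, compute its equations, and decide when it is flat.

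\subsubsection{Zastava spaces of Cartan data}
A \emph{Cartan datum} $(\ka,d)$ is a symmetrized Cartan matrix $\ka$ together with its symmetrizers $d_i$. Even nonpositive diagonal entries are allowed, so that the case $d=1$ is that of quivers with loops. We define a projective family $Z^\al(\ka,d)$ over the colored configuration space, equal to $Z^\al(\ka)$ for $d=1$. Over an algebraically closed field of any characteristic we prove the following.
\begin{itemize}
\item For every simple simply connected $G$ one has $Z^\al(G)\cong Z^\al(\ka,d)$ (theorem \ref{recon}).
\item The homogeneous coordinate ring has an explicit basis (theorem \ref{basis}). Its ideal has a Gr\"obner basis of quadrics, so the rings of all fibers are Koszul (theorem \ref{equations}).
\item This ring is normal and Cohen--Macaulay. It is Gorenstein for $d=1$, and it has rational singularities in characteristic zero (theorems \ref{basis}, \ref{free}, \ref{rational}).
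\end{itemize}
The introduction of \cite{MYZ} asks for such equations. It also predicts that sections of $\OO(m)$ are obtained by induction along the poset $1<\dots<m$. We prove this after passing to an associated graded (corollary \ref{level}).

\subsubsection{Which forms are flat}
Outside characteristic $2$, all $Z^\al(\ka)$ are flat exactly when every connected component of $\ka$ is one of the following (theorem \ref{class}):
\begin{itemize}
\item a quiver form, after changing the signs of some basis vectors;
\item the rank one form $(4)$, provided that the characteristic is zero.
\end{itemize}
For every other form some fiber has excess dimension. In particular the construction of \cite{MYZ} has to be modified for groups that are not simply laced. We do not decide the form $(4)$ in characteristic $2$, and we do not treat the quantum zastava spaces of \cite{MYZ}.

\subsubsection{Earlier work}
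Dong \cite{D} identifies $Z^\al(\ka)$, for a quiver form $\ka$, with the compactified Coulomb branch of \cite{BFN2}. This gives flatness for quivers. He also announces examples that are not flat. Shao \cite{Sh} builds the loop Grassmannian of an arbitrary even form from intervals of divisors, and \cite{FMP} treats elliptic curves. Folding is proposed in \cite{MYZ}, without proof, as a way to reach the remaining simple groups. Open zastava spaces of all finite types are Coulomb branches with symmetrizers by \cite{NW}. Muthiah and Weekes \cite{MW} study limits of affine zastava spaces of quivers, and point out that fundamental monopole operators no longer generate in the presence of symmetrizers. For the singularities of zastava spaces of finite type see \cite{BF,Ka}.

Our filtration by leading monomials and the reduction to codimension one are modelled on \cite[\S6]{BFN1}. For quivers, generation in degree one goes back to \cite{BFN1,W}. The straightening follows the pattern of Hodge algebras \cite{DEP}, and the proof of freeness adapts Stanley's $(P,\om)$-partitions and the descent bases of \cite{GS}. The use of the jet group of a torus in \ref{recon} is in the spirit of \cite{Z1}. The polynomials used for the form $(4)$ are the Haffnian wave functions of the quantum Hall literature \cite{Gr,BO}.

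\subsubsection{Contents}
Section \ref{sec1} recalls local projective spaces and extends them to Cartan data. The basis and the equations are found in section \ref{sec2}, and singularities are studied in section \ref{sec3}. Section \ref{sec4} compares with simple groups. Section \ref{sec5} classifies flat forms, apart from a computation for the form $(4)$ which is done in appendix \ref{app}.

\section{Recollections on local projective spaces}\label{sec1}

We recall the construction of \cite[\S2.4]{MYZ} in \ref{forms}, write it in coordinates in \ref{coords}, and add symmetrizers in \ref{data}. The field $\kk$ is algebraically closed, and the curve is $\A^1$ with coordinate $z$.\footnote{Near a given divisor on any smooth curve, choose a function that is \'etale and injective on the support. It identifies the construction, \'etale locally on the base, with the one for $\A^1$. So flatness and the local properties proved below hold for all smooth curves.}

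\subsection{Zastava spaces of even forms}\label{forms}
Let $I$ be a finite ordered set of \emph{colors}. An \emph{even form} is a symmetric integer matrix $\ka=(\ka_{ij})_{i,j\in I}$ with even diagonal. It is a \emph{quiver form} if $\ka_{ii}\le2$ and $\ka_{ij}\le0$ for $i\ne j$.

For $\al\in\N[I]$ let $\HH^\al=\prod_i\Sym^{\al_i}\A^1$ be the space of colored divisors, with diagonal divisors $\Delta_{ij}$. A divisor is \emph{regular} if it lies on no diagonal. The form gives the local line bundle
\[
L_\ka=\OO\Big(-\sum_{i<j}\ka_{ij}\Delta_{ij}-\sum_i\tfrac12\ka_{ii}\Delta_{ii}\Big).
\]
The scheme $\FF_\be=\HH^\be\times\HH^{\al-\be}$ of pairs $D'\subseteq D$ is finite and flat over $\HH^\al$. Pull $L_\ka$ back by $D'$, push it forward to $\HH^\al$ and sum over $\be\le\al$. This gives a vector bundle $\Ind(L_\ka)$. Using chains $D\supseteq D^1\supseteq\dots\supseteq D^m$ and the line bundle $\bigotimes_r(L_\ka)_{D^r}$ one gets $\Ind^{[m]}(L_\ka)$.

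Put $n=|\al|$; we assume $n\ge1$. At a regular divisor, locality identifies the fiber of $\Ind(L_\ka)$ with a tensor product of $n$ planes. The \emph{zastava space} $Z^\al(\ka)$ is the closure of the resulting family of Segre varieties $(\PP^1)^n$ in $\Proj\Sym\Ind(L_\ka)$.

\subsection{Coordinates}\label{coords}
Split the set of \emph{particles} $N=\{1,\dots,n\}$ into consecutive intervals $N_i$ of sizes $\al_i$. For $a\in N_i$ and $b\in N_j$ write $\ka_{ab}=\ka_{ij}$. Put
\[
P=\kk[w_1,\dots,w_n],\qquad W=\prod_i\mathfrak S(N_i),\qquad R=P^W=\OO(\HH^\al),\qquad w_{ab}=w_a-w_b,
\]
and let $K$ be the fraction field of $P$. The group $W$ acts on $K[y_1,\dots,y_n,t]$ by permuting the $w_a$ and the $y_a$ simultaneously.

Let $\Sym_\be$ be the ring of polynomials symmetric in groups of $\be_i$ variables. A subset $S\subseteq N$ has \emph{type} $\be=(|S\cap N_i|)_i$. For such $S$ the ring $\OO(\FF_\be)$ is the ring of invariants in $P$ of the stabilizer of $S$. It is generated by $R$ and the $f(w_S)$ with $f\in\Sym_\be$. The pullback of $L_\ka$ is generated by $e_S=\prod_{a<b\text{ in }S}w_{ab}^{\ka_{ab}}$. Hence the module $V$ of sections of $\Ind(L_\ka)$ is spanned over $R$ by
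\begin{equation}\label{gen1}
x_\be[f]=t\sum_{S\text{ of type }\be}f(w_S)\,e_S\,y^S,\qquad y^S=\prod_{a\in S}y_a .
\end{equation}
The $ty^S$ are the Segre coordinates. So $Z^\al(\ka)=\Proj A$, where $A\subset K[y,t]^W$ is the $R$-algebra generated by $V$. We grade $A$ by the degree in $t$, called the \emph{level}.

\subsection{Zastava spaces of Cartan data}\label{data}
A \emph{Cartan datum} is an even form $\ka$ together with positive integers $d_i$ such that
\[
\ka_{ij}/d_i\in\Z_{\le0}\quad(i\ne j),\qquad \ka_{ii}/d_i\in\{2,0,-2,\dots\}.
\]
We write $d_a=d_i$ for $a\in N_i$.

Consider the intervals $J_{i,r}=(\frac{r-1}{d_i},\frac r{d_i}]$. The \emph{unfolding} of the datum is the form
\[
\tilde\ka_{(i,r),(j,s)}=\ka_{ij}\,|J_{i,r}\cap J_{j,s}|\qquad\text{on}\qquad\tilde I=\{(i,r):1\le r\le d_i\},
\]
where $|\cdot|$ denotes length and $\tilde I$ is ordered lexicographically. Its entries are integers, because $\ka_{ij}$ is divisible by both $d_i$ and $d_j$. It is a quiver form, and it vanishes between $(i,r)$ and $(i,s)$ for $r\ne s$. So the Segre embedding for $\tilde\ka$ is still defined at the divisors $D_{i,r}=D_i$ with $D$ regular. We define $Z^\al(\ka,d)$ as the closure of the diagonal $\prod_a\PP^1\subset\prod_a(\PP^1)^{d_a}$ in this family. Thus a particle of color $i$ is a rational normal curve of degree $d_i$.

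In coordinates, we put $w_{a,r}=w_a$ and $y_{a,r}=y_a$ in the elements \eqref{gen1} for $\tilde\ka$. The result is described as follows. A \emph{schedule of level $m$} is a family $\bS$ of subsets $S_{i,r}\subseteq N_i$ for $1\le r\le md_i$. Its \emph{type} is $\be=(|S_{i,r}|)$. For $a\in N_i$ put
\[
T_a=\bigcup_{r:\,a\in S_{i,r}}J_{i,r},\qquad \la(\bS)_a=d_a|T_a|,\qquad e_\bS=\prod_{a<b}w_{ab}^{\ka_{ab}|T_a\cap T_b|}.
\]
For $f\in\Sym_\be$, which now has one group of variables for each $(i,r)$, put
\begin{equation}\label{gen}
x_\be[f]=t^m\sum_{\bS\text{ of type }\be}f(w_\bS)\,e_\bS\,y^{\la(\bS)} .
\end{equation}
These elements are $W$-invariant, since the exponents for two particles of one color are even. Multiplying them corresponds to concatenating schedules. So those of level $m$ span an $R$-module $A_m$, the algebra $A=\bigoplus_mA_m$ is generated by $V=A_1$, and $Z^\al(\ka,d)=\Proj A$.

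\section{Standard monomials and equations}\label{sec2}

In this section and the next, $(\ka,d)$ is a Cartan datum and $Z=Z^\al(\ka,d)$. In \ref{two} we place $A$ inside a normal ring $B$ defined by collisions of two particles. In \ref{leading}--\ref{basis} we compare leading coefficients and find that $A=B$. The equations follow in \ref{equations}.

\subsection{Collisions of two particles}\label{two}
For $\la\in\N^N$ put
\[
e_\la=\prod_{a<b}w_{ab}^{\ka_{ab}\min(\la_a/d_a,\,\la_b/d_b)} .
\]
Let $\Lambda_m=\{\la:\la_a\le md_a\text{ for all }a\}$, and let $\Sigma$ be the $K$-span of the $y^\la t^m$ with $\la\in\Lambda_m$. It is a normal semigroup ring.

For a prime element $\pi\in P$ let $O=P_{(\pi)}$, a discrete valuation ring. Define $B_\pi\subset K[y,t]$ as follows, with dots standing for the remaining variables.
\begin{enumerate}
\item[(i)] If $\pi$ is not proportional to any $w_{ab}$, then $B_\pi=O[y,t]$.
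\item[(ii)] If $\pi=w_{ab}$ and $\ka_{ab}\le0$, then $B_\pi$ is the $O$-span of all $e_\la y^\la t^m$. Equivalently,
$B_\pi=O[\pi^{\ka_{ab}/d_a}y_a,\,y_b,\dots]\cap O[y_a,\,\pi^{\ka_{ab}/d_b}y_b,\dots]$.
\item[(iii)] If $\pi=w_{ab}$ and $\ka_{ab}>0$, then $B_\pi=O[y_a+y_b,\,\pi y_a,\dots]$. In this case $a$ and $b$ have the same color and $\ka_{ab}=2d_a$.
\end{enumerate}
Let $B$ be the ring of $W$-invariant elements of $\Sigma\cap\bigcap_\pi B_\pi$. All the rings intersected are normal, so $B$ is a normal domain.

\begin{lem}
$A\subseteq B$.
\end{lem}

\begin{proof}
Clearly $x_\be[f]$ lies in $\Sigma$ and satisfies (i). Each of its terms satisfies (ii), since $|T_a\cap T_b|\le\min(|T_a|,|T_b|)$.

For (iii), let $a,b\in N_i$ and let $f$ be a product of polynomials in the separate groups of variables. Call two schedules equivalent if they differ only by exchanging $a$ and $b$ in some of the sets $S_{i,r}$. The sum over one equivalence class is an element of $O$, times a monomial in the remaining variables, times
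\[
(\pi^2y_ay_b)^l\prod_r\big(g_r(w_a)y_a+g_r(w_b)y_b\big).
\]
Here $l$ is the number of sets $S_{i,r}$ containing both $a$ and $b$, and $r$ runs over the sets containing exactly one of them. The function $g_r(z)$ is a polynomial in $z$ and the $w_c$, $c\ne a,b$, times integer powers of the $z-w_c$. So $g_r(w_a)$ and $g_r(w_b)$ lie in $O$ and are congruent modulo $\pi$. Therefore each linear factor lies in $B_\pi$. So do $\pi y_a$ and $\pi y_b=\pi(y_a+y_b)-\pi y_a$.
\end{proof}

\subsection{Leading coefficients}\label{leading}
The \emph{height} of $\la$ is
\[
h(\la)=\sum_{a<b}|\la_a/d_a-\la_b/d_b| .
\]
It is $W$-invariant. By convexity, it increases strictly when two entries of one color are moved apart with their sum fixed.

Call $\la$ and $\mu$ \emph{aligned} if some ordering of $N$ makes both $\la_a/d_a$ and $\mu_a/d_a$ weakly decreasing. One has $h(\la+\mu)\le h(\la)+h(\mu)$, with equality exactly for aligned pairs. For such pairs $e_{\la+\mu}=e_\la e_\mu$. Call $\la$ \emph{dominant} if it is weakly decreasing on each $N_i$. If an aligned pair has a dominant sum, both members are dominant. We write $\Lambda_m^+$ for the dominant part of $\Lambda_m$, and $W_\la$ for the stabilizer of $\la$.

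\begin{lem}
Let $F=t^m\sum_\mu F_\mu y^\mu\in B$. If $F_\mu=0$ whenever $h(\mu)>h(\la)$, then $F_\la\in e_\la P^{W_\la}$.
\end{lem}

\begin{proof}
The quotient $F_\la/e_\la$ is $W_\la$-invariant, so it is enough to show that it lies in each $O=P_{(\pi)}$. This is immediate in cases (i) and (ii).

In case (iii), collect the terms of $F$ that have exponent $\la_c$ at every $c\ne a,b$ and total degree $\la_a+\la_b$ in $y_a,y_b$. They give a polynomial $G\in O[u,v]$, where $u=y_a+y_b$ and $v=\pi y_a$. By the hypothesis on heights, $G$ is divisible in $K[u,v]$ by $(y_ay_b)^s$ with $s=\min(\la_a,\la_b)$. The linear forms $v=\pi y_a$ and $\pi u-v=\pi y_b$ are primitive in $O[u,v]$. By Gauss's lemma,
\[
G\in(\pi^2y_ay_b)^s\,O[u,v]\subseteq\pi^{2s}O[y_a,y_b].
\]
Finally, $2s$ is the exponent of $\pi$ in $e_\la$.
\end{proof}

Filter $B$ by the largest height of an exponent that occurs. Send an element to the quotients $F_\la/e_\la$ at its dominant exponents of top height. By the lemma this is an injection
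\begin{equation}\label{symbol}
\gr B\hookrightarrow\bar A=\bigoplus_m\bigoplus_{\la\in\Lambda_m^+}P^{W_\la}\cdot[m,\la].
\end{equation}
By the properties of $h$ listed above it is a ring map, where $[m,\la][m',\mu]$ equals $[m+m',\la+\mu]$ for aligned $\la,\mu$ and zero otherwise. We call the image of an element its \emph{symbol}.

\subsection{The standard basis}\label{basis}
We use the Schubert basis for the cohomology of a Grassmannian, in the following form. Let $Y'\subseteq Y$ be sets of variables. The polynomials symmetric in $Y'$ and in $Y\setminus Y'$ form a free module over the symmetric polynomials in $Y$. A basis is given by the Schur polynomials $s_\nu(Y')$ for $\nu$ with at most $|Y'|$ rows and at most $|Y\setminus Y'|$ columns. If $\nu$ has too many columns, the expansion of $s_\nu(Y')$ involves only partitions of size less than $|\nu|$.

For $\la\in\Lambda_m^+$ put $N_{i,r}=\{a\in N_i:\la_a\ge r\}$ and $\be_{i,r}=|N_{i,r}|$, so that $\be_{i,0}=\al_i$. A \emph{label of level $m$} is a pair $\xi=(\la,\nu)$, where $\nu=(\nu_{i,r})_{1\le r\le md_i}$ and the partition $\nu_{i,r}$ has at most $\be_{i,r}$ rows and at most $\be_{i,r-1}-\be_{i,r}$ columns. Put
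\[
f_\xi=\prod_{i,r}s_{\nu_{i,r}}(w_{N_{i,r}}),\qquad x_\xi=x_\be\Big[\bigotimes_{i,r}s_{\nu_{i,r}}\Big].
\]
Applying the fact above along the flags $N_i\supseteq N_{i,1}\supseteq\cdots$, we see that the $f_\xi$ with a given $\la$ form an $R$-basis of $P^{W_\la}$.

\begin{thm}
One has $A=B$ and $\gr A=\bar A$. The elements $x_\xi$ form an $R$-basis of $A$. In particular $A$ is normal, and $Z$ is normal and flat over $\HH^\al$.
\end{thm}

\begin{proof}
Let $\xi=(\la,\nu)$ and let $\bS$ be a schedule of the corresponding type $\be$. Then
\[
h(\la(\bS))=\sum_{a<b}\big||T_a|-|T_b|\big|\ \le\ \sum_{a<b}|T_a\triangle T_b|=\int_0^mc(\tau)\big(n-c(\tau)\big)\,d\tau ,
\]
where $c(\tau)$ counts the particles with $\tau\in T_a$. The right side depends only on $\be$.

Equality holds exactly when the $T_a$ are totally ordered by inclusion. In that case the sets $S_{i,r}$ of each color are nested. Their sizes decrease with $r$, so $\bS$ is a $W$-translate of the schedule $(N_{i,r})$. Conversely, this schedule has $T_a=(0,\la_a/d_a]$, so it gives equality and $e_\bS=e_\la$.

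Hence $x_\xi$ has symbol $f_\xi\cdot[m,\la]$. These symbols form an $R$-basis of $\bar A$, and the filtration is finite on each level. By \eqref{symbol} the $x_\xi$ form a basis of $B$. They lie in $A\subseteq B$.
\end{proof}

\begin{rem}
The arguments of \ref{two}--\ref{basis} remain valid with $\Z$ in place of $\kk$. So $A$ has a form over $\Z$ that is free on the $x_\xi$ and specializes to $A$ over every field.
\end{rem}

\subsection{Quadratic equations}\label{equations}
For labels $\xi,\eta$ of level one write $\xi\succ\eta$ if, for every $i$,
\[
\be(\eta)_{i,1}+\big(\text{number of columns of }\nu(\eta)_{i,1}\big)\ \le\ \be(\xi)_{i,d_i}.
\]
This relation is transitive. If $\xi\succ\eta\succ\xi$, then for each $i$ all the numbers $\be_{i,r}$, $r\ge1$, of both labels agree and all their partitions are empty, so $\xi=\eta$.

Cutting $(0,m]$ into unit intervals identifies labels $\zeta$ of level $m$ with chains $\zeta^1\succ\dots\succ\zeta^m$ of labels of level one. Then $x_\zeta=x_{\zeta^1}\cdots x_{\zeta^m}$. The exponents of the $\zeta^s$ are aligned, so their heights add up to the height of $\zeta$.

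Let $R[X]$ be the polynomial ring with one variable $X_\xi$ for each label of level one. Call a monomial \emph{standard} if its factors can be arranged in a chain. By transitivity, a monomial is standard if and only if all its quadratic divisors are. By theorem \ref{basis}, each nonstandard $X_\xi X_\eta$ gives a unique \emph{straightening relation}
\begin{equation}\label{straight}
X_\xi X_\eta-\sum_{\zeta^1\succ\zeta^2}c_\zeta\,X_{\zeta^1}X_{\zeta^2},\qquad c_\zeta\in R,
\end{equation}
in the kernel of $R[X]\to A$. The $c_\zeta$ are computed from \eqref{gen} by removing leading coefficients one height at a time.

Order the variables by $|\la|=\sum_a\la_a$, then by $|\nu|=\sum|\nu_{i,r}|$, then arbitrarily. Order monomials by degree, then by the sum of the heights of their factors, then reverse lexicographically.

\begin{thm}
The relations \eqref{straight} have leading monomials $X_\xi X_\eta$. They form a Gr\"obner basis of the kernel of $R[X]\to A$, also after any base change. So $Z$ and all its fibers are cut out by these quadrics, and the rings $A\otimes_R\kk$ of the fibers are Koszul.
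\end{thm}

\begin{proof}
Let $\xi=(\la,\nu)$ and $\eta=(\mu,\nu')$, with $X_\eta\le X_\xi$. Terms of \eqref{straight} of height less than $h(\la)+h(\mu)$ are smaller than $X_\xi X_\eta$. By \eqref{symbol}, other terms occur only if $\la$ and $\mu$ are aligned. They have exponent $\la+\mu$, and they come from expanding $f_\xi f_\eta$ in the basis $f_\zeta$. It suffices to show that $X_{\zeta^2}<X_\eta$ for each of them.

The exponent of $\zeta^2$ is $\max(\la+\mu-d,0)$, which is at most $\mu$ in every coordinate. If it differs from $\mu$ we are done.

Otherwise $\zeta^1$ has exponent $\la$, and $N_{i,1}(\mu)\subseteq N_{i,d_i}(\la)$ for all $i$. Expand each factor $s_{\nu'_{i,1}}$ of $f_\eta$ in the Schur basis for this inclusion. No partition grows. Since $\xi\not\succ\eta$, at least one $\nu'_{i,1}$ has too many columns, and it is replaced by strictly smaller partitions. The coefficients of these expansions lie in $P^{W_\la}$. Multiply them into $f_\xi$ and expand the product in the basis for $\la$. This writes $f_\xi f_\eta$ in terms of $f_\zeta$ with $|\nu(\zeta^2)|<|\nu'|$, as required.

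So the relations reduce every monomial to a combination of standard ones. The standard monomials form a basis of $A$, and remain one after base change. This proves the Gr\"obner property, and a quadratic Gr\"obner basis implies the Koszul property.
\end{proof}

\begin{ex}
For $d=1$, $\ka_{ii}=2$ and $\al=2i$ there is a single relation,
\[
x_1[w]^2=(w_1+w_2)\,x_1[w]\,x_1[1]-w_1w_2\,x_1[1]^2-x_2[1]\,x_0[1].
\]
For type $B_2$, with $d=(2,1)$, $\ka_{12}=-2$ and one particle of each color, the basis of $V$ is $t$ times
\[
1,\quad y_1,\quad y_1^2,\quad y_2,\quad y_1y_2/w_{12},\quad y_1^2y_2/w_{12}^2 .
\]
\end{ex}

\subsection{Passing to the limit}\label{limit}
Add a particle $c$ of color $i$. There are two ring maps $A^{\al+i}\to A^\al[w_c]$. The first puts $y_c=0$ and sends $x_\be[f]$ to $x_\be[f]$. The second takes the coefficient of $y_c^{md_i}$ in level $m$. It sends $x_\be[f]$ to $x_{\be-i}[f(\,\cdot\,,w_c)]$, written in the variables $(\pm w_{bc})^{\ka_{bc}/d_b}y_b$. Here $\be-i$ is obtained by lowering each $\be_{i,r}$ by one. Both maps are onto after extending scalars to $R^\al[w_c]$.

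On the fibers $Z^\al_0$ over $w=0$ they give closed embeddings $Z_0^\al\to Z_0^{\al+i}$, the \emph{growth} and the \emph{shift}. The formulas on generators show that these all commute. Following \cite[\S2.4.4]{MYZ}, the limit along the growth maps is the semi-infinite space $S(\ka,d)$. Its limit along the shifts is the loop Grassmannian $\GG(\ka,d)$.

\begin{cor}
For $\al\le\al'$, the growth map identifies $Z_0^\al$ with the linear section of $Z_0^{\al'}$ given by $x_\xi=0$ for all $\xi$ of level one that are not labels for $\al$.
\end{cor}

\begin{proof}
For such $\xi$, either some $\be_{i,1}$ exceeds $\al_i$, or some $\nu_{i,1}$ has more than $\al_i-\be_{i,1}$ columns. In the second case $s_{\nu_{i,1}}$ expands with coefficients in $R$ of positive degree. In both cases $x_\xi$ vanishes on $Z_0^\al$. The standard monomials that avoid these $\xi$ are exactly the standard monomials for $\al$.
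\end{proof}

So the quadrics \eqref{straight} at $w=0$ are compatible as $\al$ grows, and they are the equations of $S(\ka,d)$. For affine zastava spaces of quivers, a statement analogous to the corollary is in \cite{MW}.

\section{Singularities of zastava spaces}\label{sec3}

In \ref{free} we project $Z$ to a projective space. This computes the sections of $\OO(m)$, see \ref{level}. Rational singularities are treated in \ref{rational}.

\subsection{A finite flat projection}\label{free}
For $U\subseteq N$ let $v_U=(1,\la)$, where $\la_a=d_a$ on $U$ and $\la_a=0$ elsewhere. For $0\le r\le n$ let $\theta_r\in V$ be the sum of the $x_{(\la,\emptyset)}$ over all dominant $\la$ of this form with $|U|=r$. All of them have height $r(n-r)$. So the symbol of $\theta_r$ is $\bar\theta_r=\sum_U[v_U]$.

\begin{thm}
(a) $A$ is a free module over the polynomial ring $R[\theta_0,\dots,\theta_n]$, of rank $n!\prod_ad_a$, with a basis in levels at most $n$. So $Z\to\HH^\al\times\PP^n$ is finite and flat, and $A$ and the rings of all fibers are Cohen--Macaulay.

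(b) If $d=1$, then $A$ is Gorenstein.
\end{thm}

\begin{proof}
(a) It suffices to find a basis of $\bar A$ over $R[\bar\theta]$ that is homogeneous for level and height, since such a basis lifts to $A$.

For a permutation $\om$ of $N$, let $M_\om$ be the $\kk$-span of those $[m,\la]$, $\la\in\Lambda_m^+$, for which $\la_a>\la_{a+1}$ whenever $a,a+1$ have the same color and $\om(a)>\om(a+1)$. It is a module over $\kk[\bar\theta]$. The Schubert polynomials $\mathfrak S_\om$, $\om\in W$, form an $R$-basis of $P$, and those for which $\om$ has no descent inside a block of $W_\la$ form a basis of $P^{W_\la}$ \cite{Ma}. Hence
\begin{equation}\label{schub}
\bar A=\bigoplus_{\om\in W}R\,\mathfrak S_\om\otimes M_\om .
\end{equation}

Fix $\om$. Given $\la\in\Lambda_m$, consider the orderings $(a_1,\dots,a_n)$ of $N$ along which $\la_a/d_a$ weakly decreases. The \emph{list} of $\la$ is the one for which $(\om(a_1),\dots,\om(a_n))$ is lexicographically smallest; that is, ties are broken by increasing $\om$. Then $[m,\la]$ belongs to $M_\om$ exactly when each $N_i$ appears in the list in its natural order. There are $n!/|W|$ such lists.

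For such a list $\sigma$ put $v_r=v_{\{a_1,\dots,a_r\}}$. The pairs $(m,\la)$ with list $\sigma$ are the lattice points
\[
\sum_{r=0}^n\gamma_rv_r,\qquad\gamma_r\in\mathbb R_{\ge0},\qquad\gamma_r>0\ \text{ if }\ 0<r<n\text{ and }\om(a_r)>\om(a_{r+1}).
\]
They form a disjoint union of $|\det(v_r)|=\prod_ad_a$ translates of $\sum_r\N v_r$. The base points of these translates have all $\gamma_r\le1$ and $\gamma_0<1$, so their level is at most $n$.

The product $\bar\theta_r\cdot[m,\la]$ is the sum of the $[(m,\la)+v_U]$ over the sets $U$ that occur in $\bar\theta_r$ and are aligned with $\la$. The orderings allowed for $(m,\la)+v_U$ are those allowed for $\la$ that begin with $U$. So the list is $\sigma$ for $U=\{a_1,\dots,a_r\}$, and it is lexicographically later for every other $U$. Filtering $M_\om$ by lists therefore gives free $\kk[\bar\theta]$-modules as quotients, with the base points as bases. By \eqref{schub} this proves (a).

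(b) Grade $A$ by $\deg w_a=1$, $\deg y_a=0$ and $\deg t\gg0$. This is a positive grading. By \eqref{schub} the Hilbert series is
\[
H(q)=H_R(q)\sum_{\om\in W}q^{\ell(\om)}H_\om(q),\qquad
H_\om(q)=\sum_\sigma\frac{\prod_{r:\,\om(a_r)>\om(a_{r+1})}q_r}{\prod_{r=0}^n(1-q_r)},
\]
where $q_r=q^{\deg(te_{\{a_1,\dots,a_r\}})}$. The product $q_0q_n$ does not depend on $\sigma$. Inverting $q$ exchanges ascents and descents, so $H_\om(q^{-1})=\pm q_0q_nH_{\om'}(q)$ with $\om'=n+1-\om$. Moreover $M_{\om'}=M_{\om_0\om}$, where $\om_0$ is the longest element of $W$, and $\ell(\om_0\om)=\ell(\om_0)-\ell(\om)$. Hence $H(q^{-1})=\pm q^cH(q)$ for an integer $c$. A positively graded Cohen--Macaulay domain with this property is Gorenstein \cite[Theorem 4.4]{St}.
\end{proof}

\subsection{Sections of $\OO(m)$}\label{level}

\begin{cor}
For $m\ge0$ one has $\Gamma(Z,\OO(m))=A_m$, and the higher cohomology vanishes. The same holds on every fiber. For $d=1$ the height filtration gives
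\[
\gr\Gamma(Z,\OO(m))\cong\Gamma\big(\HH^\al,\Ind^{[m]}(L_\ka)\big).
\]
\end{cor}

\begin{proof}
By theorem \ref{free}, the direct image of $\OO_Z$ on $\HH^\al\times\PP^n$ is a sum of line bundles $\OO(-j)$ with $0\le j\le n$. This gives the first two claims. For $d=1$, the scheme of chains $D\supseteq D^1\supseteq\dots\supseteq D^m$ has components $\Spec P^{W_\la}$, $\la\in\Lambda_m^+$. On such a component $\bigotimes_r(L_\ka)_{D^r}$ is generated by $e_\la$. Now use theorem \ref{basis}.
\end{proof}

\begin{rems}
(0) The generic identification of the two sides by monomials in $y$ does not extend without taking $\gr$. In the first case of example \ref{equations}, the coefficient of $y_1y_2$ in $x_1[1]x_1[w]$ is $w_1+w_2$, which is not divisible by $w_{12}^2$.

(1) Grading by $\deg w_a=1$, the character of $\Gamma(Z_0^\al,\OO(m))$ is
$\sum_{\la\in\Lambda_m^+}q^{\deg e_\la}\prod_{i,r}\binom{\be_{i,r-1}}{\be_{i,r}}_q$.
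This is a finite version of the fermionic sums for principal subspaces \cite{FS,BK}.
\end{rems}

\subsection{Rational singularities}\label{rational}

\begin{thm}
In characteristic $p>\max(2,\max_i\al_i)$ the ring $A$ is strongly $F$-regular. In characteristic zero $\Spec A$ and $Z$ have rational singularities.
\end{thm}

\begin{proof}
The second claim follows from the first by remark \ref{basis} and Smith's theorem that $F$-rational type implies rational singularities \cite{Sm}.

In characteristic $p$, consider the $W$-invariant form
\[
\Omega=dw_1\cdots dw_n\;d\log y_1\cdots d\log y_n\;d\log t .
\]
Define $\phi$ by $\phi(F)\Omega=C(F\Omega)$, where $C$ is the Cartier operator. It commutes with $W$ and preserves $P$ and its localizations. It sends $fy^\la t^m$ to $\phi(f)y^{\la/p}t^{m/p}$, or to zero if the exponents are not divisible by $p$. So it preserves $\Sigma$, and it preserves $B_\pi$ in cases (i) and (ii) of \ref{two}.

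In case (iii), let $s$ be the transposition of $a$ and $b$. Then $A$ lies in $B_\pi^s=O^s[y_a+y_b,\,\pi(y_a-y_b),\dots]$, a localization of a polynomial ring. Since $\pi\,dw_1\cdots dw_n$ generates the top forms of $O^s$, we have $\Omega=\Omega_0/H$, where $\Omega_0$ generates the top forms of $B_\pi^s$ and $H=\pi^2t\prod_cy_c\in B_\pi^s$. For $F\in B_\pi^s$ the form $\phi(F)\Omega_0=C(FH^{p-1}\Omega_0)$ is regular. As $A=B$, we conclude that $\phi(A)\subseteq A$.

Let $\delta=\prod_{a\ne b}w_{ab}\in R$. The ring $A[1/\delta]$ is the ring of $W$-invariants of a normal semigroup ring over $P[1/\delta]$. Since $p\nmid|W|$, it is strongly $F$-regular. For $p^e>\deg\delta$, a suitable multiple $g$ of a monomial in $P$ satisfies $\phi^e(g\delta)=1$. Averaging over $W$, we may take $g\in R$. So the map $A\to F^e_*A$, $1\mapsto\delta$, splits. These two facts imply that $A$ is strongly $F$-regular \cite[Theorem 3.3]{HH}.
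\end{proof}

\section{Reconstruction of loop Grassmannians of simple groups}\label{sec4}

We recall the zastava spaces of a group in \ref{group} and identify them with ours in \ref{recon}.

\subsection{Zastava spaces of groups}\label{group}
Let $G$ be simple and simply connected, with simple coroots $\check\al_i$ and simple root subgroups $\varphi_i:\mathbb G_a\to G$. Let $T_{ad}$ be the Cartan subgroup of the adjoint group, with fundamental coweights $\check\om_i$. Put $\ka_{ij}=(\check\al_i,\check\al_j)$ for the invariant form in which short coroots have square $2$, and put $d_i=\ka_{ii}/2$. This is a Cartan datum.

Pull the Beilinson--Drinfeld Grassmannian of $G$ back to $\HH^\al$, and denote its unit section by $L_0$. For $a\in N_i$, the points $\varphi_i\big(y_a/(z-w_a)\big)L_0$ form an affine line in the loop Grassmannian at $w_a$. Its closure is a $\PP^1$, with $(z-w_a)^{-\check\al_i}L_0$ at $y_a=\infty$. The space $Z^\al(G)$ is the closure of the products of these lines over regular divisors \cite[\S2.4.5]{MYZ}. It contains the image of each $\FF_\be$ under the Abel--Jacobi map applied to $D'$.

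We use the following standard properties of the basic line bundle $\OO(1)$; see \cite{Fa}, \cite[\S\S3.1, 3.4]{Z2}, \cite{TZ} and \cite[\S2.4.1]{MYZ}.
\begin{enumerate}
\item[(G1)] It is factorizable and trivialized along $L_0$. On closed subschemes of finite type it is ample and globally generated.
\item[(G2)] It is equivariant for the jet group of $T_{ad}$, which acts trivially on its restriction to $L_0$.
\item[(G3)] It has degree $d_i$ on the lines of color $i$. Its pullback by the Abel--Jacobi map is the local line bundle $L_\ka$.
\end{enumerate}

\subsection{The reconstruction theorem}\label{recon}

\begin{thm}
For every simple simply connected $G$, in any characteristic, there is an isomorphism $Z^\al(G)\cong Z^\al(\ka,d)$ over $\HH^\al$ that respects $\OO(1)$ and the coordinates $y_a$. So all results of sections \ref{sec2} and \ref{sec3} apply to $Z^\al(G)$.
\end{thm}

\begin{proof}
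\emph{The simply laced case.} This is the case of \cite[\S2.4.6]{MYZ}. We give a proof that works in every characteristic.

Let $V(G)=\Gamma(Z^\al(G),\OO(1))$. Over $K$ the space becomes $(\PP^1)^n$ with $\OO(1,\dots,1)$. Let $t$ be the product of the sections that equal $1$ at $y_a=0$ and vanish at $y_a=\infty$. Then $V(G)$ embeds in the $W$-invariants of $\bigoplus_SK\,ty^S$. It is the sum of its $T_{ad}$-weight spaces $V(G)_\be$, which involve only subsets of type $\be$. The coefficient of $ty^S$ is the restriction of a section to $\FF_\be$, written in the trivialization given by locality. By (G3),
\[
V(G)_\be\subseteq V_\be\cong e_S\,\OO(\FF_\be).
\]
By (G1), the sections in $V(G)_\be$ have no common zero on $\FF_\be$.

Localize at a closed point $D\in\HH^\al$. For $s\in\kk$ outside the support of $D$, the element $\check\om_i(z-s)$ belongs to the jet group of $T_{ad}$. It preserves $Z^\al(G)$, fixes $t$, and multiplies $y_a$ by $w_a-s$ for $a\in N_i$. By (G2), the localization of $V(G)_\be$ is stable under multiplication by $\prod_{a\in S\cap N_i}(w_a-s)$. This holds for infinitely many $s$, so it is stable under the elementary symmetric functions of $w_{S\cap N_i}$. Together with $R$ these generate $\OO(\FF_\be)$. So locally $V(G)_\be$ corresponds to an ideal without zeros, and $V(G)=V$.

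The sections $V$ now define a morphism $Z^\al(G)\to Z^\al(\ka)$. It is birational, and it is finite because $\OO(1)$ is ample. The target is normal by theorem \ref{basis}, so the morphism is an isomorphism.

\emph{The general case.} For $G$ of type $B_l$, $C_l$, $F_4$, $G_2$, the unfolding $\tilde\ka$ of \ref{data} is the Cartan matrix of type $D_{l+1}$, $A_{2l-1}$, $E_6$, $D_4$ respectively. Let $\tilde G$ be the corresponding simply connected group. Then $G$ is the fixed subgroup of the pinned automorphism that rotates the index $r$. One has $\varphi_i=\prod_r\tilde\varphi_{i,r}$, with commuting factors. Since $\tilde G/G$ is affine, the Grassmannian of $G$ is closed in that of $\tilde G$. The bundle $\OO(1)$ restricts to $\OO(1)$, as one sees on a line with $d_i=1$.

Consider all $(w_{a,r},y_{a,r})$ such that $w_{a,r}\ne w_{b,s}$ whenever $a\ne b$. The elements
\[
\prod_r\tilde\varphi_{i,r}\big(y_{a,r}/(z-w_{a,r})\big),\qquad a\in N_i,
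\]
define by factorization a morphism from this variety to the Grassmannian of $\tilde G$. When all $w_{a,r}$ are distinct, it lands in the zastava space of $\tilde G$ and has homogeneous coordinates \eqref{gen1}. These expressions have no poles along $w_{a,r}=w_{a,s}$, and $x_0[1]=t$ does not vanish. So both assertions hold on the whole variety.

Restricting to $w_{a,r}=w_a$ and $y_{a,r}=y_a$, we get a dense subset of $Z^\al(G)$ with homogeneous coordinates \eqref{gen}. Its closure is $Z^\al(\ka,d)$ by definition.
\end{proof}

\begin{cor}
The spaces $S(\ka,d)$ and $\GG(\ka,d)$ are the semi-infinite variety $\overline{S_0}$ and the loop Grassmannian of $G$.
\end{cor}

\begin{proof}
Putting $y_c=0$ makes no modification at $w_c$, so the growth maps are the inclusions of central fibers. Putting $y_c=\infty$ is translation by $(z-w_c)^{-\check\al_i}$, which rescales $y_b$ by $w_{bc}^{-\ka_{bc}/d_b}$. So the shifts of \ref{limit} are the translations by $z^{-\check\al_i}$, up to signs that come from $T_{ad}$. Now $\overline{S_0}$ is the union of the central fibers, and the loop Grassmannian is the union of the translates of $\overline{S_0}$ \cite[\S2.4.5, Remark (1)]{MYZ}.
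\end{proof}

\section{Flatness for arbitrary forms}\label{sec5}

We return to an arbitrary even form $\ka$ and to the algebra $A$ of \ref{coords}. After two reductions in \ref{signs}, we find an obstruction to flatness in \ref{test} and evaluate it in \ref{class}.

\subsection{Sums and signs}\label{signs}
The \emph{components} of $\ka$ are those of the graph on $I$ with an edge wherever $\ka_{ij}\ne0$. For an orthogonal sum of forms, $V$ and hence each $A_m$ is the tensor product over $\kk$ of the modules for the summands.

\begin{lem}
If $\ka'_{ij}=\epsilon_i\epsilon_j\ka_{ij}$ with $\epsilon_i=\pm1$, then $A(\ka')\cong A(\ka)$ as graded $R$-algebras.
\end{lem}

\begin{proof}
It suffices to change one sign, at $i$. Put $S'=S\triangle N_i$. The exponent of $w_{ab}$ in $e_S$ is $\ka_{ab}s_as_b$, where $s$ is the indicator function of $S$. Substitute $s_a=1-s'_a$ for $a\in N_i$. This gives $\ka'_{ab}s_a's_b'$ plus an affine function of $s'$. So $te_S^\ka y^S=t'e_{S'}^{\ka'}(y')^{S'}$, where $t'=te^\ka_{N_i}y^{N_i}$ and each $y_a'$ is a $K^\times$-multiple of $y_a^{\pm1}$ independent of $S$. The sets $S$ and $S'$ have the same stabilizer in $W$, so this substitution identifies the two modules $V$.
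\end{proof}

\subsection{A test element}\label{test}
Put $c_{ab}=\min(\ka_{ab},2)$ if $a$ and $b$ have the same color, and $c_{ab}=\min(\ka_{ab},0)$ otherwise. Consider the $W$-invariant element
\[
E=t^2\,y_1\cdots y_n\prod_{a<b}w_{ab}^{c_{ab}} .
\]
The algebra $A$ is graded by level, by the \emph{weight} in $\N[I]$ of a monomial in $y$, and by the \emph{degree} in $w$. Write $\langle\be\rangle=\deg e_S$ for $S$ of type $\be$.

\begin{lem}
Suppose that all fibers of $Z^\al(\ka)\to\HH^\al$ have dimension $n$. Then $E$ is integral over $A$. Moreover there are $M\ge1$ and $\be^1,\dots,\be^{2M}\le\al$ in $\N[I]$ with
\begin{equation}\label{ineq}
\sum_s\be^s=M\al,\qquad\sum_s\langle\be^s\rangle\le M\deg E .
\end{equation}
\end{lem}

\begin{proof}
For subsets $S,T$ of type $\be$, let $\rho_S(T)$ be the product of the $w_{ab}$ over all $a\in T$ and $b\notin S$ of the same color. As a function of $w_T$ it lies in $P\otimes\Sym_\be$, and it vanishes for $T\ne S$. Hence $t\rho_S(S)e_Sy^S\in PV$.

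Multiply this element by the one for $N\setminus S$. The product lies in $PA_2$, and it equals $t^2y_1\cdots y_n$ times a product of powers of the $w_{ab}$, up to sign. The exponent of $w_{ab}$ is $\ka_{ab}$ if $S$ does not separate $a$ from $b$. Otherwise it is $2$ or $0$, according as the colors agree or differ. Its minimum over $S$ is $c_{ab}$. So the products are $g_SE$, with $g_S\in P$ having no common factor.

We have $PA_2=P\otimes_RA_2$, and $P$ is finite and faithfully flat over $R$. It follows that the ideal $\{r\in R:rE\in A_2\}$ has no zeros in codimension one. By the hypothesis on fibers, $E$ is then a section of $\OO(2)$ outside codimension two in $Z^\al(\ka)$. It extends to the normalization, so it is integral over $A$.

Take an equation $E^l+a_1E^{l-1}+\dots+a_l=0$ that is homogeneous for all three gradings. Some $a_M$ is nonzero. It has level $2M$, weight $M\al$ and degree $M\deg E$. It is an $R$-combination of products of $2M$ elements \eqref{gen1}, which gives \eqref{ineq}.
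\end{proof}

\subsection{The classification}\label{class}

\begin{thm}
Let $\ka$ be an even form and let $\operatorname{char}\kk\ne2$. The following are equivalent.
\begin{enumerate}
\item[(a)] $Z^\al(\ka)$ is flat over $\HH^\al$ for every $\al$.
\item[(b)] For every $\al$, all fibers of $Z^\al(\ka)$ have dimension $|\al|$.
\item[(c)] Each component of $\ka$ becomes a quiver form after a change of signs, or else it is the form $(4)$ and $\operatorname{char}\kk=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b). If (c) holds, then all $A_m$ are free over $R$, by \ref{signs}, theorem \ref{basis} and proposition \ref{four}. This gives (a). Now assume (b). We apply lemma \ref{test} to four choices of $\al$.

(1) \emph{The signs can be corrected.} Take $\al=\sum_{i\in I}i$, so that $\deg E=\sum_{i<j}\min(\ka_{ij},0)$. In \eqref{ineq}, each color occurs in exactly $M$ of the $\be^s$. Let $M_{ij}\in[0,M]$ count those that contain both $i$ and $j$. Then $\sum_s\langle\be^s\rangle=\sum_{i<j}\ka_{ij}M_{ij}$. So the inequality forces $M_{ij}=M$ when $\ka_{ij}<0$, and $M_{ij}=0$ when $\ka_{ij}>0$. Thus $\be^1_i=\be^1_j$ in the first case and $\be^1_i\ne\be^1_j$ in the second. The signs $\epsilon_i=(-1)^{\be_i^1}$ make all entries off the diagonal nonpositive. By lemma \ref{signs} we may assume that they are so.

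(2) \emph{One has $\ka_{ii}\le4$.} Suppose $\ka_{ii}\ge6$ and take $\al=5i$, so that $\deg E=20$. For integers $b$ one has $\binom b2\ge2b-3$. Hence $\sum_s\langle\be^s\rangle\ge4M\ka_{ii}>20M$, contradicting \eqref{ineq}.

(3) \emph{A color with $\ka_{ii}=4$ is isolated.} Suppose $\ka_{ij}=-c<0$ and take $\al=li+3j$ with $l$ large. Below, $O(1)$ is bounded in terms of $\ka$ alone. We have $\deg E=l^2-l-3cl+O(1)$. For $\be=(l/2+u)i+rj$ with $0\le r\le3$,
\[
\langle\be\rangle=\tfrac12l^2-l-\tfrac12clr+(2l-2)u+(2u^2-cur)+O(1),
\]
and $2u^2-cur\ge-9c^2/8$. Summed over the $\be^s$, the $u$ add up to $0$ and the $r$ add up to $3M$. So \eqref{ineq} gives
\[
l^2-2l-\tfrac32cl\ \le\ l^2-l-3cl+O(1).
\]
This is false for large $l$.

(4) \emph{The form $(4)$ does not occur in odd characteristic $p$.} Take $n=p$ particles of this color. Let $Q(z)=\prod_a(z-w_a)$, and substitute $t=1$ and $y_a=1/Q'(w_a)$. Then $E$ becomes $\pm1$.

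Let $f\in\Sym_b$ be homogeneous with integer coefficients, and compute first over $\mathbb Q$. By the residue theorem, $x_b[f]$ becomes $1/b!$ times the coefficient of $(z_1\cdots z_b)^{-1}$ in the expansion at infinity of
\[
f(z)\prod_{r<s}(z_r-z_s)^4\Big/\prod_rQ(z_r).
\]
This is a polynomial in $w$. Its coefficients are integers by Gauss's lemma, since the only denominators in the original sum are products of the $w_{aa'}$. It is homogeneous of degree $\deg f+b(2b-1-p)$.

For $b>p/2$ this degree is positive, unless $b=(p+1)/2$ and $f$ is constant. In that case we use Dyson's identity \cite{Go}: the constant term of $\prod_{r\ne s}(1-z_r/z_s)^2$ in $b$ variables is $(2b)!/2^b$. So $x_b[1]$ becomes $(2b)!/(2^bb!)=1\cdot3\cdots p$, which vanishes in $\kk$.

Setting $w=0$ therefore gives a homomorphism $A[E]\to\kk$ that sends $E$ to $\pm1$ and kills all $x_b[f]$ with $b>p/2$. It kills every element of $A$ of level $2M$ and weight $Mp$, for $M\ge1$. So $E$ satisfies no homogeneous integral equation, contradicting lemma \ref{test}.
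\end{proof}

\begin{rems}
(0) Steps (1)--(3) hold in every characteristic. So in characteristic $2$ only the form $(4)$ is undecided.

(1) If $G$ is not simply laced, its form $\ka$ violates (c), while $Z^\al(G)$ is flat. So theorem \ref{recon} is false with $Z^\al(\ka)$ in place of $Z^\al(\ka,d)$.

(2) The higher zastava spaces $Z^m$ of \cite[\S2.4.2]{MYZ}, built from $\Ind^{[m]}(L_\ka)$, are rarely flat. The chains with $D^1=\dots=D^m$ generate the algebra $A(m\ka)$. It is a direct summand of the whole ring, being the part of degree zero in the intermediate coordinates of the particles $\PP^m$. So flatness of $Z^m$ implies flatness for the form $m\ka$. For a simply laced simple $G$ and $m\ge2$ this fails, except possibly for $G=SL_2$ and $m=2$.
\end{rems}

\appendix
\section{The exceptional form}\label{app}

Here there is one color, $\ka=(4)$, $d=1$ and $\operatorname{char}\kk=0$. We follow section \ref{sec2}, with leading coefficients that now depend on the level. They are first produced in level two, in \ref{haff}, and then in all levels, in \ref{four}. Write $\Delta_S$ for the Vandermonde product of a set $S$ of variables, and put
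\[
e_{m,\la}=\prod_{a<b}w_{ab}^{\,2\min(\la_a,\la_b)+2\max(\la_a+\la_b-m,\,0)} .
\]
Call $(m,\la)$, with $\la\in\Lambda_m^+$, \emph{attained} if for each $f\in P^{W_\la}$ some element of $A_m$ has coefficient $fe_{m,\la}$ at $y^\la$, and has all its exponents outside $W\la$ of height less than $h(\la)$. By \eqref{gen1}, all pairs of level one are attained.

\subsection{Haffnians}\label{haff}

\begin{lem}
All pairs of level two are attained.
\end{lem}

\begin{proof}
Let $\la$ have $j$ entries equal to $2$ and $l$ entries equal to $1$, and put $L=2j+l$. Note that $e_{2,\la}=\prod_{a<b}w_{ab}^{2\la_a\la_b}$.

Consider polynomials in $z_1,\dots,z_L$ of the form
\begin{equation}\label{shuffle}
\Phi=\sum_{S\sqcup T=\{1,\dots,L\}}G_{|S|}(z_S;z_T)\,\Delta_S^4\Delta_T^4,
\end{equation}
where each $G_b$ is a polynomial symmetric in both groups of variables. Writing $G_b$ as a sum of products $f\otimes f'$, we obtain an element $\sum x_b[f]\,x_{L-b}[f']$ of $A_2$. Its coefficient at $t^2y^\mu$, for $|\mu|=L$, is $2^{-j(\mu)}\Phi(w^\mu)$. Here $w^\mu$ lists each $w_a$ exactly $\mu_a$ times, and $j(\mu)$ is the number of entries equal to $2$.

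We claim that for any symmetric polynomials $g$ in $l$ variables and $g'$ in $L$ variables,
\begin{equation}\label{haffnian}
\Phi=g'(z)\prod_{a<b}(z_a-z_b)^2\ \sum_{\mathcal M}g(z_{\text{unmatched}})\prod_{\{a,b\}\in\mathcal M}(z_a-z_b)^{-2}
\end{equation}
has the form \eqref{shuffle}. The sum is over all sets $\mathcal M$ of $j$ disjoint pairs.

To see this, take the basic representation of $\widehat{\mathfrak{sl}}_2$, with vacuum $v$ and currents $\mathsf e(z),\mathsf f(z),\mathsf h(z)$. Let $\psi$ lie in its graded dual. The Frenkel--Kac construction \cite{FK} gives two formulas for matrix coefficients, as rational functions independent of the order of the currents. First,
\[
\Big\langle\psi,\prod_{a\in S}\mathsf e(z_a)\prod_{b\in T}\mathsf f(z_b)\,v\Big\rangle=G(z_S;z_T)\,\Delta_S^2\Delta_T^2\prod_{a\in S,\,b\in T}(z_a-z_b)^{-2},
\]
with $G$ a polynomial symmetric in both groups. Second, by Wick's formula, $\langle\psi,\prod_a\mathsf h(z_a)v\rangle$ is the sum over all partial matchings of
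\[
\prod_{\{a,b\}\text{ matched}}\frac2{(z_a-z_b)^2}\ \Big\langle\psi,\prod_{c\text{ unmatched}}\mathsf h_-(z_c)\,v\Big\rangle,\qquad\mathsf h_-(z)=\sum_{r\ge0}\mathsf h_{-r-1}z^r .
\]
The monomials in the $\mathsf h_{-r-1}$, applied to $v$, are linearly independent. So we can choose $\psi$ for which the last bracket is $2^{-j}g$ when there are $l$ factors, and zero otherwise. Then $\langle\psi,\prod_a\mathsf h(z_a)v\rangle$ is the sum over $\mathcal M$ in \eqref{haffnian}. The group $SL_2$ acts on the representation, fixes $v$, and conjugates $\mathsf h$ to $\mathsf e+\mathsf f$. So the same function equals $\langle\psi',\prod_a(\mathsf e+\mathsf f)(z_a)v\rangle$ for another $\psi'$. Expand it by the first formula and multiply by $g'\prod_{a<b}(z_a-z_b)^2$. This proves the claim.

For $\Phi$ as in \eqref{haffnian}, the value $\Phi(w^\mu)$ vanishes if $j(\mu)>j$. If $j(\mu)<j$ then $h(\mu)<h(\la)$. At $\mu=\la$ only one $\mathcal M$ contributes, and
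\[
\Phi(w^\la)=g'(w^\la)\,g\big(w_a:\la_a=1\big)\,e_{2,\la}.
\]
The $R$-span of the products $g'g$ is a subalgebra of $P^{W_\la}$. It contains the power sums of each of the three blocks of $\la$, so it is all of $P^{W_\la}$.
\end{proof}

\subsection{Freeness}\label{four}

\begin{prop}
For the height filtration, $\gr A_m\cong\bigoplus_{\la\in\Lambda_m^+}e_{m,\la}P^{W_\la}$. In particular $A_m$ is free over $R$.
\end{prop}

\begin{proof}
Let $\pi=w_{ab}$ and $B_\pi=O[y_a+y_b,\pi y_a,\dots]$. As in lemma \ref{two}, the parts of $x_\be[f]$ of degree $0$, $1$, $2$ in $y_a,y_b$ lie in $B_\pi$, $B_\pi$, $\pi^2B_\pi$ respectively. In a product of $m$ such parts with total degree $l$, at least $l-m$ factors have degree $2$. So the part of degree $l$ of an element of $A_m$ lies in $\pi^{2\max(l-m,0)}B_\pi$. The proof of lemma \ref{leading} now shows that a coefficient of top height lies in $e_{m,\la}P^{W_\la}$.

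It remains to show that every $(m,\la)$ is attained. We use induction on $m$, the cases $m\le2$ being known. Let $m\ge3$ and put $u_a=2\la_a-m$. Write $u=u'+u''$, where $u'_a=2\operatorname{sgn}(u_a)$ if $|u_a|\ge2$ and $u_a'=0$ otherwise. Then $u'=2\la'-2$ and $u''=2\la''-(m-2)$, with $\la'\in\Lambda_2$, $\la''\in\Lambda_{m-2}$ and $\la=\la'+\la''$.

On integers of the parity of $m$, both $u'_a$ and $u''_a$ are odd and weakly increasing functions of $u_a$. So $\la'$ and $\la''$ are dominant, and $u_a'+u_b'$ and $u_a''+u_b''$ never have opposite signs. Hence $e_{m,\la}=e_{2,\la'}\,e_{m-2,\la''}$.

Each set $\{a:\la_a\ge r\}$ is a set of the same kind for $\la'$ or for $\la''$. So $P^{W_{\la'}}$ and $P^{W_{\la''}}$ generate $P^{W_\la}$. Leading coefficients at dominant exponents multiply, as in \ref{leading}. Therefore sums of products of elements attaining $(2,\la')$ and $(m-2,\la'')$ attain $(m,\la)$.
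\end{proof}

\end{document}
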